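\documentclass[aps,twocolumn,nofootinbib,eqsecnum]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bx}{{\bf x}}
\newcommand{\br}{{\bf r}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{The Newtonian theory of $N$-body orbits and the multipole signature of gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The gravitational waves (GWs) emitted by a system of compact bodies are fixed by the way in which the bodies move. For two bodies, the luminosity and the waveform have long been known on both closed and open orbits \cite{PM,Turner}. De Laurentis \cite{DL} classified the quadrupole emission according to the type of orbit, and proposed the waveform as a signature by which encounters in globular clusters and in the Galactic Center could be told apart. In such dense systems, an encounter may involve more than two bodies. It is then natural to ask whether the classification can be inverted: how much of the wave must be known before the number of bodies, their masses and their orbits are determined?

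The quadrupole is not enough. Torigoe, Hattori and Asada \cite{THA} noticed that a circular binary and a Lagrange triangle can have the same quadrupole waveform and the same frequency sweep, and they separated their examples by means of the octupole. They conjectured that systems of $N$ or fewer bodies are classified by the multipoles with $\ell\le N$, and left the proof or disproof open. Asada \cite{Asada} then showed how to recover the parameters of a Lagrange triangle from its waveform, and Dmitra\v{s}inovi\'c, \v{S}uvakov and Hudomal \cite{DSH} compared the waveforms of periodic triples numerically. Recently Doctolero and Vega \cite{DV} found a Lagrange triangle which imitates a binary also at the octupole and current quadrupole level. All these comparisons concern special families with at most three bodies.

On the mathematical side, the recovery of point masses from their moments goes back to Prony and to Gaussian quadrature \cite{KS,Kunis}, and a finite set of point sources is determined by its complete exterior field \cite{Rufty} (see also \cite{Mohs}). These results do not settle the question. A wave reveals only high time derivatives of the moments, and two mass distributions with equal moments need not both obey Newton's equations.

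In this paper we solve the problem in the setting of \cite{THA}, that is, for Newtonian orbits with each multipole taken at its leading order. By the {\it signature of order $\Lambda$} we mean the waves emitted by the mass multipoles with $\ell\le\Lambda$ and by the current multipoles with $\ell\le\Lambda-1$. We consider bounded motions and generic hyperbolic encounters in three dimensions, with at most one body at rest. The exact class, which we call {\it regular}, is defined in Sec.~\ref{sec:eom}. For regular sources at a known distance with at most $N$ bodies, $N\ge2$, we prove the following.
\begin{itemize}
\item The signature of order $2N-1$ determines all the masses and orbits. The signature of order $2N-2$ does not always determine even the total mass.
\item The signature of order $2N-2$ determines the number of bodies. For $N\ge3$, the signature of order $2N-3$ does not.
\item The signature of order $N$ cannot vanish if there are at least two bodies. For $N\ge3$, that of order $N-1$ can.
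\end{itemize}
The conjecture of \cite{THA} is therefore false for every $N\ge3$ as regards masses and orbits, and for every $N\ge4$ as regards the number of bodies. The degenerate pairs behind the first two statements exist on circular, elliptical, parabolic and hyperbolic orbits of any eccentricity.

The paper has two parts. Part I deals with orbits. In Sec.~\ref{sec:orbits} we collect the properties of Newtonian motion that we need, and in Sec.~\ref{sec:moments} we find exactly how many moments two collinear configurations can share. Part II deals with the waves. Sec.~\ref{sec:emission} recalls the multipole expansion, Sec.~\ref{sec:collinearGW} gives the degenerate pairs, and Sec.~\ref{sec:general} shows that no degeneracy survives at higher order. Conclusions are drawn in Sec.~\ref{sec:end}. We set $G=c=1$.

\part{\large Theory of orbits}

\section{Newtonian orbits of $N$ bodies}
\label{sec:orbits}

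\subsection{Equations of motion and classes of sources}
\label{sec:eom}

By a {\it source} we mean a solution of
\be
\ddot\bx_a=-\sum_{b\ne a}m_b\frac{\bx_{ab}}{|\bx_{ab}|^3}\,,\qquad \bx_{ab}=\bx_a-\bx_b\,,
\label{newton}
\ee
with positive masses, free of collisions for all real $t$, and with its center of mass at rest at the origin. Such a solution is analytic in $t$. A single body at rest is allowed as a source.

A trajectory is {\it algebraic} if its coordinates are algebraic functions of $t$. We call a source {\it regular} if at most one of its bodies is at rest and one of the following conditions holds:
\begin{enumerate}
\item the motion is bounded;
\item no moving body has an algebraic trajectory.
\end{enumerate}

The second condition is the usual one in an encounter. Suppose that $\bx_a/t\to\bv_a$ for $t\to\infty$, and that bodies with the same $\bv_a$ form a bounded cluster. The center of mass of that cluster has acceleration $-{\bf c}_a/t^2+o(t^{-2})$, so that
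\begin{align*}
\bx_a&=\bv_at+{\bf c}_a\ln t+o(\ln t)\,,\\
{\bf c}_a&=\sum_{\bv_b\ne\bv_a}m_b\frac{\bv_a-\bv_b}{|\bv_a-\bv_b|^3}\,.
\end{align*}
An algebraic function is asymptotic to a power of $t$. Hence the trajectory is not algebraic if ${\bf c}_a\neq0$. This is always the case for two outgoing clusters, as in a hyperbolic flyby or a binary--single scattering, and it is the case for generic velocities when there are more. Parabolic Keplerian motion, on the other hand, is algebraic.

\subsection{Collinear orbits}
\label{sec:collinear}

Let us put $\bx_a=\xi_a\br(t)$ with constant real $\xi_a$. Eq.~(\ref{newton}) splits into the Kepler equation
\be
\ddot\br=-\lambda\frac{\br}{r^3}
\label{kepler}
\ee
and the conditions
\be
\lambda\xi_a=\sum_{b\ne a}m_b\,g(\xi_a-\xi_b)\,,\qquad g(y)=\frac{y}{|y|^3}\,,
\label{cc}
\ee
which define a collinear {\it central configuration}. Any conic with ${\bf J}=\br\times\dot\br\neq0$ then gives a source. By Moulton's theorem \cite{Moulton}, Eq.~(\ref{cc}) has exactly one solution for given positive masses, given ordering and given $\lambda>0$. It is the nondegenerate minimum of the convex function $\frac\lambda2\sum m_a\xi_a^2+\sum_{a<b}m_am_b/|\xi_a-\xi_b|$, so it depends smoothly on the masses.

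The {\it moments} of the configuration are
\be
q_\ell=\sum_am_a\xi_a^\ell\,,
\ee
and Eq.~(\ref{cc}) implies $q_1=0$. Multiplying Eq.~(\ref{cc}) by $m_a$ and summing over the bodies to the right of a point $y$, we also get
\be
\lambda\sum_{\xi_a>y}m_a\xi_a=\sum_{\xi_b\le y<\xi_a}\frac{m_am_b}{(\xi_a-\xi_b)^2}\,.
\label{cut}
\ee

We need the converse, which is classical for one source \cite{Wintner}. Take two sources with at least two bodies each, and suppose that at every time all their bodies lie on one line. This line contains the origin and all forces act along it, so each $\bx_a\times\dot\bx_a$ is constant. Let $\br(t)$ be the trajectory of a moving body. If $\br\times\dot\br=0$, the line is fixed. The distance between the outermost bodies of a source is then a positive and strictly concave function on the whole time axis, which is impossible. Hence $\br\times\dot\br\ne0$. Writing $\bx_a=\xi_a(t)\br$, we have $\bx_a\times\dot\bx_a=\xi_a^2\,\br\times\dot\br$, so $\xi_a$ is constant. Both sources therefore obey Eqs.~(\ref{kepler}) and (\ref{cc}), with the same $\br(t)$ and the same $\lambda$.

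\subsection{Configurations with light bodies}
\label{sec:light}

Let us set $\lambda=1$ and take $p\ge2$ bodies, $\xi_1<\dots<\xi_p$, with masses in the open simplex
\[
\Sigma=\{m_i>0,\ m_1+\dots+m_p=1\}\,.
\]
We shall sometimes add a body $0$ of zero mass at the equilibrium point to the left of the others. This point is the only root $\xi_0<\xi_1$ of
\be
\xi_0+\sum_{j=1}^p\frac{m_j}{(\xi_j-\xi_0)^2}=0\,,
\label{xi0}
\ee
since the left-hand side increases from $-\infty$ to $+\infty$.

Consider a sequence of masses converging to a boundary point of $\Sigma$ (limits of this kind were studied by Xia \cite{Xia}). A body is {\it light} if its mass tends to zero, and {\it heavy} otherwise. Body $0$ is light. A {\it group} is a maximal set of consecutive light bodies.

Subtract the equations (\ref{cc}) of two neighbors. As $g$ decreases on each half-line, all other bodies contribute negatively, and
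\[
(\xi_{i+1}-\xi_i)^3\le m_i+m_{i+1}\,.
\]
Hence the positions are bounded and, along a subsequence, they converge. Each group shrinks to a single point $y$. The heavy bodies have distinct limits, because the left-hand side of Eq.~(\ref{cut}) is bounded.

Now average Eq.~(\ref{cc}) over a group, with the masses as weights, so that the internal forces cancel. If the group is body $0$ alone, take its own equation. Suppose that $y$ is the limit of the heavy neighbor on the left. The pull of this neighbor diverges, the bodies further left pull in the same direction, and the bodies to the right of the group stay at a positive distance. No balance is then possible, and the same holds on the other side. Thus {\it $y$ differs from the limits of all heavy bodies, and $F_*(y)=0$}, where
\be
F(y)=y-\sum_{j\ {\rm heavy}}m_j\,g(y-\xi_j)
\label{F}
\ee
and a star denotes the limit along the sequence.

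\section{Collinear configurations with equal moments}
\label{sec:moments}

We compare two collinear central configurations $A$ and $B$ with the same $\lambda$, having $N_A,N_B\ge2$ bodies, and we put
\[
n=N_A+N_B\,.
\]
We shall show that their moments cannot agree up to $q_{n-1}$, but can agree up to $q_{n-2}$ when $|N_A-N_B|\le1$.

\subsection{The limit on the number of equal moments}

Suppose that $q_2,\dots,q_{n-1}$ agree. At each occupied point $\xi_a$, let $\sigma_a$ be the mass in $A$ minus the mass in $B$. Then $\sum\sigma_a\xi_a^\ell=0$ for $1\le\ell\le n-1$.

If fewer than $n$ of these points are different from zero, the Vandermonde determinant gives $\sigma_a=0$ for all of them. The configurations then differ at most by a mass at the origin. Eq.~(\ref{cc}) for any other body shows that this difference vanishes too.

Otherwise there are $n$ distinct nonzero points, each belonging to one configuration only, and
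\be
\sigma_a\xi_a=\frac{C}{P'(\xi_a)}\,,\qquad P(y)=\prod_a(y-\xi_a)\,,
\label{prony}
\ee
with $C\ne0$. Let $u_1<\dots<u_\rho$ be the positive points and $-v_1>-v_2>\dots$ the negative ones. Since $q_1=0$, each configuration has bodies on both sides. Both $\xi$ and $P'$ change sign from $-v_1$ to $u_1$, so these two points belong to the same configuration. We name it $A$. Then $(-1)^{\rho-1}C>0$.

For a function $f$ on $(0,\infty)$, let $W_A(f)$ be the sum of $m_a\xi_af(\xi_a)$ over the bodies of $A$ with $\xi_a>0$. Define $W_B$ in the same way, and put $\Delta=W_A-W_B$. By Eq.~(\ref{prony}), $\Delta(f)$ is $C$ times the divided difference of $f\psi$ at $u_1,\dots,u_\rho$, where $\psi(u)=\prod_j(u+v_j)^{-1}$. The Leibniz rule for divided differences gives
\be
\Delta(f)=C\sum_{j=1}^{\rho}f[u_1,\dots,u_j]\;\psi[u_j,\dots,u_\rho]\,.
\label{leibniz}
\ee

Let $f$ be completely monotone, that is, $(-1)^jf^{(j)}\ge0$ for all $j\ge0$. The function $\psi$ has this property with strict inequalities. A divided difference at $j$ points is a value of the $(j-1)$-th derivative divided by $(j-1)!$, so every term of Eq.~(\ref{leibniz}), multiplied by $C$, is nonnegative. Keeping the first one,
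\[
\Delta(1)>0\,,\qquad \Delta(f)\ge f(u_1)\Delta(1)\,.
\]
Moreover $W_B(f)\le f(u_1)W_B(1)$, since $f$ does not increase. With $D=W(1)$, these inequalities give
\be
D_A>D_B\,,\qquad \frac{W_A(f)}{D_A}\ge\frac{W_B(f)}{D_B}\,.
\label{ineq}
\ee
By reflection the same holds on the negative side, and $D$ is the same there because $q_1=0$.

Now Eq.~(\ref{cut}) at $y=0$ reads
\[
\lambda=D\left\langle\frac{1}{uv(u+v)^2}\right\rangle ,
\]
where $u$ and $v$ are averaged over the distances of the bodies on the two sides, with weights $m_a|\xi_a|/D$. The averaged function is completely monotone in each variable, and remains so in one variable after averaging over the other. Applying Eq.~(\ref{ineq}) to one side and then to the other, we find $\lambda_A>\lambda_B$, a contradiction. We have proved:

\medskip\noindent
{\bf (I)} {\it Two collinear central configurations with the same $\lambda$ and the same $q_2,\dots,q_{n-1}$ coincide.}

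\subsection{Deformations at fixed moments}
\label{sec:deform}

To construct pairs with one equal moment less, we deform a central configuration at fixed moments and then tune its masses so that it stays central.

Let $m\in\Sigma$, and let $B$ be the Moulton configuration of Sec.~\ref{sec:light}. Choose $s=0$ or $s=1$ and put $n=2p+s$. We regard $m_1,\dots,m_p,\xi_1,\dots,\xi_p$ as $2p$ free variables. If $s=1$, we add body $0$, whose mass $m_0$ is one more variable, initially zero, and whose position is always given by Eq.~(\ref{xi0}). For a fixed function $f$, the first variation at $B$ is
\begin{align}
\delta\sum_im_if(\xi_i)={}&\sum_{i=1}^p\left[f(\xi_i)\delta m_i+m_if'(\xi_i)\delta\xi_i\right]\nonumber\\
&+s f(\xi_0)\delta m_0\,.
\label{var}
\end{align}
By Hermite interpolation, a polynomial of degree less than $n$ can take arbitrary values for the $n$ data of $f$ which appear here. Hence $q_0,\dots,q_{n-1}$ are local coordinates near $B$. For small $\epsilon$ there is thus a configuration $A_\epsilon$, smooth in $(m,\epsilon)$, such that
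\be
q_\ell(A_\epsilon)-q_\ell(B)=
\begin{cases}
\epsilon^2, & \ell=0,\\
0, & 1\le\ell\le n-2,\\
\epsilon, & \ell=n-1.
\end{cases}
\label{Aeps}
\ee
The term $\epsilon^2$ serves only to make the total masses different.

From now on $\delta$ means $d/d\epsilon$ at $\epsilon=0$. Let
\[
\Pi(y)=(y-\xi_0)^s\prod_{i=1}^p(y-\xi_i)^2\,.
\]
The sum of the residues of $f/\Pi$ at the roots of $\Pi$ depends on the same $n$ data as Eq.~(\ref{var}). On a polynomial of degree less than $n$, both expressions equal the coefficient of $y^{n-1}$. They therefore coincide, and for each $i$
\be
\delta[m_if(\xi_i)]=\Res_{\xi_i}\frac{f}{\Pi}\,.
\label{res}
\ee
In particular, if $s=1$, then $\delta m_0=\prod_{i\ge1}(\xi_0-\xi_i)^{-2}>0$. The new body has positive mass for small $\epsilon>0$.

The failure of $A_\epsilon$ to be central is measured by
\[
E_i=m_i\Big[\xi_i-\sum_{j\ne i}m_jg(\xi_i-\xi_j)\Big]\,.
\]
If $s=1$, Eq.~(\ref{xi0}) gives $E_0=0$. The sum of all the $E_i$ is $q_1(A_\epsilon)=0$. Thus $E=(E_1,\dots,E_p)$ is a vector field tangent to $\Sigma$. It vanishes at $\epsilon=0$, so
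\be
E(m,\epsilon)=\epsilon\,Y(m)+O(\epsilon^2)\,,
\label{Y}
\ee
uniformly on compact subsets of $\Sigma$. We have to find a zero of $E$ with $\epsilon>0$.

\subsection{The boundary of the mass simplex}

Let $m$ approach the boundary as in Sec.~\ref{sec:light}. In the sum of the $E_i$ over the light bodies, the forces among light bodies cancel identically. Varying what remains and using Eq.~(\ref{res}), we obtain
\be
\sum_{i\ {\rm light}}Y_i=\sum_{i\ {\rm light}}\Res_{\xi_i}\frac F\Pi-\sum_{j\ {\rm heavy}}\Res_{\xi_j}\frac\phi\Pi\,.
\label{sumY}
\ee
Here $F$ is given by Eq.~(\ref{F}), $\phi(y)=\sum_{i\ {\rm light}}m_ig(\xi_i-y)$, and $Y_0=0$. Near each body, $F$ and $\phi$ are continued from the real axis as rational functions.

The last sum tends to zero. Indeed, each heavy body stays away from all other bodies, and $\phi$ and $\phi'$ tend to zero at its position. In the first sum, the residues of a group can be written as an integral over a small fixed circle. They therefore tend to the residue of $F_*/\Pi_*$ at the limit point $y$ of the group. Let us find its sign.

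Let $\nu$ be the multiplicity of $y$ as a root of $\Pi_*$, and let $y_j$ be the other roots, repeated according to multiplicity. Then
\[
\Pi_*(y+z)=C_y\,z^\nu\prod_j(1-b_jz)\,,\qquad b_j=\frac1{y_j-y}\,.
\]
The constant $C_y=\prod_j(y-y_j)$ is positive, because the roots occur in pairs, except for $\xi_0$, which is the leftmost one. Next put $a_j=1/(\xi_j-y)$ for the limits of the heavy bodies. Using $F_*(y)=0$, we find
\[
\frac{F_*(y+z)}{z}=1+\!\sum_{j\ {\rm heavy}}\!m_j|a_j|^3\left[\frac1{1-a_jz}+\frac1{(1-a_jz)^2}\right].
\]
The residue therefore vanishes if $\nu=1$. If $\nu\ge2$, it is a combination with positive coefficients of numbers $H_{\nu-2}$, where $H_r$ denotes the coefficient of $z^r$ in a finite product $\prod_j(1-c_jz)^{-1}$ and each $c_j$ is one of the $a$'s or $b$'s. Writing each factor as $\int_0^\infty e^{-t+c_jzt}dt$, we have
\[
H_r=\frac1{r!}\int_{t_j\ge0}\Big(\sum_jc_jt_j\Big)^re^{-\sum_jt_j}\prod_jdt_j\,.
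\]
Thus $H_r>0$ for even $r$, which is Hunter's positivity theorem \cite{Hunter}, and $H_r>0$ for every $r$ if all the $c_j$ are positive.

Now $\nu$ is odd only for the group containing body $0$. This group lies to the left of all other bodies, so its $a_j$ and $b_j$ are all positive. Every group with $\nu\ge2$ therefore has a positive residue, and there is at least one such group. Hence
\be
\lim\sum_{i\ {\rm light}}Y_i>0\,.
\label{inward}
\ee

\subsection{Existence of the pairs}

Consider, for $0\le\tau\le1$, the tangent fields
\[
Y_i^\tau=(1-\tau)Y_i+\tau\left(\frac1p-m_i\right),\qquad i=1,\dots,p\,.
\]
Their zeros cannot approach the boundary of $\Sigma$. If they did, the sum of the light components would be eventually positive along a subsequence, by Eq.~(\ref{inward}).

Hence, for small $\eta>0$, no $Y^\tau$ vanishes on the boundary of the compact simplex $\Sigma_\eta=\{m\in\Sigma:\ m_i\ge\eta\}$. By homotopy invariance, the Brouwer degree of $Y$ on $\Sigma_\eta$ equals that of the field $1/p-m_i$, namely $(-1)^{p-1}$. By Eq.~(\ref{Y}), $E/\epsilon$ has the same degree for all small $\epsilon>0$, and so it has a zero. At this zero, both $B$ and $A_\epsilon$ are central configurations with $\lambda=1$ and positive masses. From Eq.~(\ref{Aeps}) we conclude:

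\medskip\noindent
{\bf (II)} {\it For every $p\ge2$ and $s=0,1$ there are two collinear central configurations, of $p+s$ and $p$ bodies, with the same $\lambda$, the same $q_2,\dots,q_{2p+s-2}$, and different total masses.}

\part{\large Production and signature of gravitational waves}

\section{Multipole emission from Newtonian sources}
\label{sec:emission}

At leading order, the mass and current multipoles are
\begin{align*}
M_L&=\sum_am_a\,x_a^{\langle L\rangle}\,,\\
S_L&=\sum_am_a\,x_a^{\langle L-1}(\bx_a\times\dot\bx_a)^{i_\ell\rangle}\,,
\end{align*}
where $L=i_1\dots i_\ell$ and the brackets denote the symmetric trace-free (STF) part. At distance $R$ in the direction $\hat{\bf n}$, the wave is \cite{Thorne}
\begin{align}
h^{\rm TT}_{ij}=\frac4R\sum_{\ell\ge2}\frac1{\ell!}\Big[&\hat n_{L-2}M^{(\ell)}_{ijL-2}\nonumber\\
&-\frac{2\ell}{\ell+1}\hat n_{kL-2}\,\epsilon_{kl(i}S^{(\ell)}_{j)lL-2}\Big]^{\rm TT},
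\label{wave}
\end{align}
where $(\ell)$ is the number of time derivatives. The luminosity is a sum, with positive coefficients, of the squares of $M_L^{(\ell+1)}$ and $S_L^{(\ell+1)}$.

The mass multipole of order $\ell$ and the current multipole of order $\ell-1$ carry the same power of $1/c$. Accordingly, the signature of order $\Lambda$ consists of the functions
\[
M_L^{(\ell)}(t),\ \ 2\le\ell\le\Lambda\,,\qquad S_L^{(\ell)}(t),\ \ 2\le\ell\le\Lambda-1\,.
\]
To know it is the same as to know $R$ times the truncated series (\ref{wave}) in all directions.

An STF tensor is determined by its contractions with complex null vectors, $\bk\cdot\bk=0$. For the mass multipoles these are
\be
M_\ell(\bk)=\sum_am_a(\bk\cdot\bx_a)^\ell\,.
\label{null}
\ee
We shall use the uniqueness of Maxwell's poles, due to Sylvester \cite{Sylvester}, in the following form. {\it Let two products $\prod_i\bk\cdot{\bf a}_i$ and $\prod_i\bk\cdot{\bf b}_i$, with real nonzero vectors, agree for all null $\bk$. Then the ${\bf a}_i$ and the ${\bf b}_i$ have the same directions, counted with repetitions, and the products agree for all $\bk$.} Here and below, directions are unoriented. The reason is that $\bk\cdot{\bf a}$ has two simple zeros on the conic of null directions, and either of them determines the real direction of ${\bf a}$.

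\section{Gravitational waves from collinear orbits}
\label{sec:collinearGW}

\subsection{Degenerate waveforms on all conics}

For the orbits of Sec.~\ref{sec:collinear},
\be
M_L=q_\ell\,r^{\langle L\rangle}\,,\qquad S_L=q_{\ell+1}\,r^{\langle L-1}J^{i_\ell\rangle}\,.
\label{MS}
\ee
The signature of order $\Lambda$ thus depends on the configuration only through $q_2,\dots,q_\Lambda$. Let us put the two configurations of (II) on the same Kepler orbit $\br(t)$, taking first $(p,s)=(N,0)$ and then $(p,s)=(N-1,1)$. We obtain:

\medskip\noindent
{\bf (III)} {\it For every eccentricity $e\ge0$ and every $N\ge2$, there are two $N$-body sources with different total masses and the same signature of order $2N-2$. For every $e\geq0$ and every $N\ge3$, there are two sources, of $N$ and $N-1$ bodies, with the same signature of order $2N-3$.}
\medskip

The agreement is exact at all times, in all directions and for both polarizations. It also holds for the luminosity of each of these multipoles. At most one body of each source lies at the origin, so the sources are regular for $e\ne1$. The orbit $\br(t)$ can be taken as wide, and hence as slow, as we wish.

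The degeneracy survives the leading radiation reaction. The Burke--Thorne acceleration of body $a$ is $-\frac25x_a^jM^{(5)}_{ij}$ \cite{Burke}, which is proportional to $\xi_a$. The form $\bx_a=\xi_a\br$ is therefore preserved, and the corrected equation for $\br$ contains only $\lambda$ and $q_2$. The two sources have the same inspiral, or the same capture.

\subsection{An example with four bodies}

One case can be checked by hand. The masses $63,85,85,63$ at $\xi=-3,-1,1,3$ satisfy Eq.~(\ref{cc}) with $\lambda=151/16$, since
\[
\frac{85}4+\frac{63}{16}-\frac{63}4=\lambda\,,\qquad \frac{85}4+\frac{85}{16}+\frac{63}{36}=3\lambda\,.
\]
Their moments are $q_2=1304$, $q_4=10376$ and $q_3=q_5=0$. The masses $m,m_c,m$ at $\xi=-d,0,d$, with
\[
d^2=\frac{1297}{163}\,,\qquad m=\frac{652}{d^2}\,,\qquad m_c=\lambda d^3-\frac m4>0\,,
\]
satisfy Eq.~(\ref{cc}) with the same $\lambda$ and have the same four moments. This four-body system and this triple emit identical waves in every mass multipole with $\ell\le5$ and every current multipole with $\ell\le4$.

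\subsection{Removal of the degeneracy}
\label{sec:remove}

Conversely, take two sources with $N_A,N_B\ge2$ whose bodies lie on one line at every time, and suppose that their $M_L^{(\ell)}$ agree for $2\le\ell\le n-1$. By Sec.~\ref{sec:collinear} they have the same $\br(t)$ and $\lambda$. By Eq.~(\ref{MS}), $(q_\ell^A-q_\ell^B)\zeta^\ell$ is a polynomial in $t$, where $\zeta$ is the complex coordinate of $\br$ in the orbital plane.

But $\zeta^\ell$ is not a polynomial. If it were, $\dot\zeta/\zeta$ and $\ddot\zeta/\zeta$ would be rational functions of $t$. Since
\[
{\rm Im}\,\frac{\dot\zeta}\zeta=\frac J{r^2}\,,\qquad \frac{\ddot\zeta}\zeta=-\frac\lambda{r^3}\,,
\]
$r$ would be rational too, and hence a polynomial, because $r^{2\ell}$ is one. Comparing degrees in the radial equation $r^3\ddot r=J^2-\lambda r$ shows that $r$ would be constant. The orbit would then be circular, and $\zeta^\ell$ an exponential.

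Thus $q_\ell^A=q_\ell^B$ for $2\le\ell\le n-1$, and by (I) {\it the two sources coincide}. This holds on every conic, the parabola included.

\section{Gravitational wave signature of general orbits}
\label{sec:general}

We now take two arbitrary sources $A$ and $B$, with $n=N_A+N_B\ge3$, and assume that on some interval of time
\be
M_L^{(\ell)}\big|_A=M_L^{(\ell)}\big|_B\,,\qquad 2\le\ell\le n-1\,.
\label{hyp}
\ee
By analyticity this holds at all times. The current multipoles will not be needed.

\subsection{Binary systems}
\label{sec:binary}

Let both sources be binaries. For a binary of total mass $M$, reduced mass $\mu$ and separation $\br$, Eq.~(\ref{null}) and the equation of motion give
\[
\dddot M_2(\bk)=-(\bk\cdot\br)(\bk\cdot\bw)\,,\quad
\bw=\frac{2\mu M}{r^3}\Big(4\dot\br-3\frac{\dot r}{r}\br\Big).
\]
The vector $\br\times\bw=8\mu M{\bf J}/r^3$ never vanishes. Let primes refer to the second binary, and suppose that $\br\times\br'$ is not identically zero. By Sylvester's theorem, on some interval,
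\[
\bw=\kappa\,\br'\,,\qquad\bw'=\kappa\,\br\,,
\]
with the same function $\kappa$. This has two consequences.

First, $\br'\times\bw=0$ at all times, so $\br'$ is never parallel to $\br$. Second, $\br\times\bw=-\br'\times\bw'$, so the two orbits lie in one plane and are described in opposite senses. On any conic the radius vector sweeps an angle greater than $\pi$. Hence $\br$ and $\br'$ become parallel at some time, a contradiction.

The four bodies are therefore always on one line, and the binaries coincide by Sec.~\ref{sec:remove}.

\subsection{The bodies which are not shared}
\label{sec:shared}

Returning to the general case, we call a body {\it shared} if the other source has a body of the same mass on the same trajectory. Let $\bx_1(t),\dots,\bx_{n'}(t)$ be the distinct trajectories of the remaining bodies, so that $n'\le n$. Let $\sigma_a\ne0$ be the mass in $A$ minus the mass in $B$ on each of them. Consider the polynomial map
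\[
\Phi(x)=\Big(\sum_a\sigma_ax_a^{\langle L\rangle}\Big)_{1\le\ell\le n-1}\,,\quad x=(\bx_1,\dots,\bx_{n'})\,.
\]
By Eq.~(\ref{hyp}) and the choice of origin, $\Phi(x(t))$ is a polynomial in $t$. It is constant if both sources are bounded. Let $V\subset\mathbb R^{3n'}$ be the linear span of all the differences $x(t)-x(t')$.

Suppose that, at some time $t_0$, the differential of $\Phi$ is injective on $V$. Then $x(t)\in x(t_0)+V$ solves $\dim V$ polynomial equations, whose coefficients are polynomial in $t$ and whose Jacobian does not vanish at $t_0$. Hence $x(t)$ is algebraic, and it is constant if both sources are bounded.

We shall show that this always happens. Suppose the contrary. Then at every time there is a nonzero $u=(\bu_1,\dots,\bu_{n'})\in V$ such that, for all null $\bk$,
\be
\sum_a\sigma_a(\bk\cdot\bu_a)(\bk\cdot\bx_a)^j=0\,,\qquad0\le j\le n-2\,.
\label{kernel}
\ee
Apart from isolated times, which we discard, the points $\bx_a$ are distinct. The numbers $\bk\cdot\bx_a$ are then distinct for all but finitely many null directions. If $n'<n$, the Vandermonde determinant gives $u=0$. Hence $n'=n$, and the solution of Eq.~(\ref{kernel}) is
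\be
\sigma_a\,(\bk\cdot\bu_a)\prod_{b\ne a}\bk\cdot\bx_{ab}=C(\bk)\,,
\label{product}
\ee
with $C$ independent of $a$.

Since one $\bu_a$ is nonzero, all of them are. A body at rest would have $\bu_a=0$, by the definition of $V$. So no body is at rest, and $N_A,N_B\ge2$. If $n=4$, or if the $n$ points are collinear throughout an interval, Secs.~\ref{sec:binary} and \ref{sec:remove} give $A=B$, against $n'=n$. We are left with $n\ge5$ and an interval of times at which the points are not collinear.

\subsection{The geometry of the remaining case}

Fix one of these times. By Sylvester's theorem, Eq.~(\ref{product}) holds for all complex $\bk$. Moreover, the list $\cal D$ of the $n$ directions of $\bu_a$ and of the $\bx_{ab}$, $b\ne a$, counted with repetitions, does not depend on $a$.

Project on a generic plane, so that the points remain distinct and not collinear, and no $\bu_a$ is sent to zero. Let their convex hull have $h$ vertices, and let its edges, taken counterclockwise, have angles $\theta_1,\dots,\theta_h$. The arcs $(\theta_{i-1},\theta_i]$ are shorter than $\pi$ and partition the circle. Each member of $\cal D$ marks two opposite angles, which makes $2n$ marks in all.

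We count the marks in the $i$-th arc by reading $\cal D$ at the vertex $a$ where edge $i$ begins. The segments from $a$ to the other points have angles in $[\theta_i,\theta_{i-1}+\pi]$. They can therefore mark the arc only at $\theta_i$, and they do so $j_i$ times, where $j_i$ is the number of other points on edge $i$. The vector $\bu_a$ adds at most one mark. Since $\sum j_i$ is the number of points on the boundary of the hull,
\[
2n\le\sum_i j_i+h\le n+h\,.
\]
Hence $h=n$. All the points are vertices, no three are collinear, and they determine at most $n$ directions.

A theorem of Jamison \cite{Jamison} states that $n$ points of the plane, no three collinear, determine at least $n$ directions, with equality only if they are the vertices of an affine image of a regular polygon. Thus, for some cyclic labeling, the projected points satisfy
\be
\bx_{a+2}-\bx_{a-1}=\Big(1+2\cos\frac{2\pi}n\Big)(\bx_{a+1}-\bx_a)\,.
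\label{rec}
\ee
There are finitely many labelings. We may therefore choose the projection so that it annihilates none of the nonzero vectors by which Eq.~(\ref{rec}) could fail in space. Then Eq.~(\ref{rec}) holds in space. Its solutions are the combinations of $1$, $\omega^a$ and $\omega^{-a}$, with $\omega=e^{2\pi i/n}$, so the points form an affinely regular plane polygon.

For one of the labelings, Eq.~(\ref{rec}) holds on a set of times with an accumulation point. By analyticity it holds at all times, and hence for every element of $V$. So $\bu_a$ is also a combination of $1$, $\omega^a$ and $\omega^{-a}$.

At one of the times just considered, choose a complex $\bk$ such that $\bk\cdot\bx_a=\omega^a+{\rm const}$. The polygon has $n$ different chord directions, and these exhaust $\cal D$. Hence $\bu_a$ is parallel to its plane, and $C(\bk)\ne0$. Since $\prod_{b\ne a}(\omega^a-\omega^b)=n\omega^{-a}$, Eq.~(\ref{product}) becomes
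\[
\frac1{\sigma_a}=\frac{n\,\omega^{-a}}{C(\bk)}\,\bk\cdot\bu_a=\alpha+\beta\omega^{-a}+\gamma\omega^{-2a}\,,
\]
with constant $\alpha,\beta,\gamma$. The left-hand side is real. For $n\ge5$ the five sequences $1,\omega^{\pm a},\omega^{\pm2a}$ are linearly independent, so $\beta=\gamma=0$ and all the $\sigma_a$ are equal. This is impossible, because $\sigma_a$ is positive for the bodies of $A$ and negative for those of $B$. We have proved:

\medskip\noindent
{\bf (IV)} {\it Let two sources have the same mass multipole waves for $2\le\ell\le N_A+N_B-1$ on some interval of time. Then every body which is not shared has an algebraic trajectory. If both sources are bounded, every such body is at rest. If both are binaries, they coincide.}

\subsection{The orders required for identification}

Let the sources in (IV) be regular. If one of them is unbounded, its moving bodies are not algebraic. They are thus shared, and the other source is unbounded too. So, in every case, all moving bodies are shared.

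Each source has at most one body at rest. Subtracting the two equations of motion of a moving body, we see that the difference between the fields of the bodies at rest vanishes along an arc. The field of one point mass, or of two point masses of opposite sign at different places, vanishes at no more than one point. The bodies at rest are therefore shared as well. Hence {\it two regular sources satisfying Eq.~(\ref{hyp}) coincide.}

Let us apply this to sources with at most $N$ bodies.
\begin{itemize}
\item We always have $n-1\le2N-1$. The signature of order $2N-1$ therefore determines any source with at least two bodies. By (III), order $2N-2$ does not.
\item If $N_A\ne N_B$, then $n-1\le2N-2$. The signature of order $2N-2$ therefore determines the number of bodies. By (III), order $2N-3$ does not.
\item If $B$ is a single body, then $n-1\le N$. Every regular source with at least two bodies therefore emits in some mass multipole with $\ell\le N$. This is also optimal. The multipoles of a uniformly rotating regular polygon of $N$ equal masses contain only azimuthal numbers divisible by $N$, so they are constant for $\ell<N$.
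\end{itemize}
These orders are collected in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{|l|c|}
\hline
Information & Least sufficient order\\
\hline
presence of orbital motion & $N$\\
\hline
number of bodies & $2N-2$\\
\hline
masses and orbits & $2N-1$\\
\hline
\end{tabular}
\caption{Order of the signature needed for regular sources with at most $N$ bodies, $N\ge2$.}
\label{tab}
\end{table}

\section{Discussion, conclusions and perspectives}
\label{sec:end}

We have turned the classification of waveforms by orbits \cite{DL} into a uniqueness theorem for any number of bodies, and found the exact multipole order at which it holds.

All mass and current multipoles with $\ell\le N$ are contained in the signature of order $N+1$. By (III), they can fail to determine the total mass for every $N\ge3$, and the number of bodies for every $N\ge4$. This disproves the conjecture of \cite{THA}. The rule $\ell\le N$ is the right one for the existence of radiation, while identification takes almost twice as many multipoles. For example, the mass multipoles up to $\ell=4$ always separate a binary from a regular triple at the same distance.

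The scope of these results should be kept in mind.
\begin{itemize}
\item {\it Distance and sky coverage.} The sufficiency statements assume that the distance is known and that the multipole tensors are known in full. The degeneracies in (III) hold all the more when less is known, and so apply to any network of detectors. If the distance is unknown, one replaces $m_a$ by $m_a/R$ in Sec.~\ref{sec:shared} and uses the orders $\ell\le n$. The Vandermonde determinant then gives $u=0$ at once. Hence order $2N$ determines the orbits and the ratios $m_a/R$ of the moving bodies of a regular source.

\item {\it Exceptional motions.} We have not proved uniqueness for unbounded sources containing algebraic trajectories, such as parabolic motions of three or more bodies, except when both sources are binaries or lie on a common line. For these sources, and for bounded sources with several bodies at rest, statement (IV) is what remains.

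\item {\it Relativistic corrections.} As in \cite{THA}, each multipole has been taken at leading order on a Newtonian orbit. Post-Newtonian corrections to the low multipoles compete with the higher ones and may separate the pairs in (III). We make no claim about them, apart from the leading radiation reaction.

\item {\it Typical sources.} The orders in Table~\ref{tab} refer to the worst case and to noiseless data. A typical source may be identified with fewer multipoles.
\end{itemize}
The natural next steps are to find how these orders change with the post-Newtonian and gravitomagnetic corrections reviewed in \cite{DL}, and how the reconstruction behaves in the presence of detector noise.

\end{document}
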